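\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\inv}{inv}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{A Crank for the Fishburn Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fishburn number $\xi(n)$ counts the upper triangular matrices of nonnegative integers with sum $n$ and no zero row or column. Andrews and Sellers proved that $\xi(pn+i)\equiv 0\pmod p$ for $i$ in a set $T(p)$ which is nonempty for half of the primes. We define an explicit crank which, in every one of these cases, divides the matrices into $p$ classes of equal size. This solves a problem of Garvan. The crank also accounts for Garvan's congruences modulo $23$, and for Straub's congruences modulo all powers of all primes $p\neq 23$. In certain progressions we obtain new congruences for a refinement of $\xi(n)$.
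\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Write $(a;q)_n=(1-a)(1-aq)\cdots(1-aq^{n-1})$. The Fishburn numbers are the coefficients in
\begin{equation}
\sum_{n=0}^\infty \xi(n)q^n=\sum_{n=0}^\infty(1-q;1-q)_n .
\end{equation}
A \emph{Fishburn matrix} is an upper triangular square matrix of nonnegative integers with no zero row or column. Its \emph{size} is the sum of its entries, and it is \emph{primitive} if every entry is $0$ or $1$. There are $\xi(n)$ Fishburn matrices of size $n$, and they correspond bijectively to interval orders and to ascent sequences; see \cite[Section 1.1]{AJ} and \cite{DP}.

Andrews and Sellers \cite{AS} showed that
\begin{equation}
\label{AScong}
\xi(pn+i)\equiv0\pmod p\qquad(n\ge0,\ i\in T(p)),
\end{equation}
where $T(p)$ consists of the integers in $[0,p-1]$ which exceed the least nonnegative residue modulo $p$ of every pentagonal number. Garvan \cite{G} found five more congruences, all modulo $23$, and Straub \cite{St} lifted both results to prime powers. For instance,
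\begin{align}
\xi(5^\lambda n-1)\equiv\xi(5^\lambda n-2)&\equiv0\pmod{5^\lambda},\label{ex5}\\
\xi(7^\lambda n-1)&\equiv0\pmod{7^\lambda},\\
\xi(23n-1)\equiv\dots\equiv\xi(23n-5)&\equiv0\pmod{23}\label{ex23}
\end{align}
for all $n,\lambda\ge1$. Other proofs, and extensions to other series, are in \cite{AK,AKL,GKR}. Garvan also proved the conjecture from \cite{AS} that, in combinatorial terms, the number of primitive Fishburn matrices of size $5n+4$ is divisible by $5$.

Ramanujan's partition congruences modulo $5$, $7$ and $11$ are explained by Dyson's rank \cite{Dy} and the Andrews--Garvan crank \cite{AG}, statistics which cut the partitions into classes of equal size. Garvan \cite[Conclusion, Problem (i)]{G} asked for such a statistic in the three simplest Fishburn cases, namely $\xi(5n+3)$, $\xi(5n+4)$ and the primitive matrices of size $5n+4$. We know of no earlier answer in any of them.

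Theorem \ref{mainthm} supplies a crank for these three cases, for all of (\ref{AScong})--(\ref{ex23}), and for all of Straub's congruences with $p\ne23$. We encode a matrix of size $n$ by an integer vector $(c_1,\dots,c_{n+1})$, and the crank is in essence
$$
\frac{c_1-c_2}{1}+\frac{c_3-c_4}{2}+\frac{c_5-c_6}{3}+\cdots\pmod{p^\lambda},
$$
with a rule for denominators divisible by $p$ and a correction in the last term. The congruences modulo $23^\lambda$ with $\lambda\ge2$ are covered only in part, by Theorem \ref{secondthm}.

Section \ref{background} contains the encoding and the lemmas we need, and Section \ref{main} contains the crank and the proof of Theorem \ref{mainthm}. In Section \ref{refined} we give statistics which do not depend on the modulus, and deduce new congruences. Some open questions close the paper.

\section{Background Lemmas}
\label{background}

Throughout, $\mathbb N=\{0,1,2,\dots\}$ and
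$$
d_h=\lceil h/2\rceil,\qquad \epsilon_h=(-1)^{h-1},
$$
so that the numbers $\epsilon_hd_h$ for $h\ge0$ are $0,1,-1,2,-2,\dots$. A \emph{staircase} is a finite sequence $(v_1,\dots,v_r)$ of nonzero vectors $v_h\in\mathbb N^{d_h}$. Its size is the sum of all its entries.

On the level of generating functions, our first lemma is a case of an identity of Andrews and Jel\'{\i}nek \cite[Theorem 2.1]{AJ}. We need an explicit bijection.

\begin{lemma}
\label{stair}
The procedure below is a bijection from Fishburn matrices to staircases which preserves the multiset of nonzero entries.
\end{lemma}

\begin{proof}
For $k,l\ge1$ let $\mathcal M(k,l)$ be the set of matrices over $\mathbb N$ of the block form
$$
M=\begin{pmatrix}B&0\\ C&D\end{pmatrix},
$$
where the zero block is $k\times l$, the block $C$ is strictly upper triangular of some order $\nu\ge0$, and none of the first $\nu$ columns or last $\nu$ rows of $M$ is zero. A \emph{state of type} $(k,l)$ is a pair $(w,M)\in\mathbb N^k\times\mathcal M(k,l)$. Exactly one state of each type has only zero entries; it has $\nu=0$, and we call it the zero state.

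Given a Fishburn matrix, let $w$ be its upper right entry, and replace that entry by $0$ to get $M$. This identifies the Fishburn matrices with the states of type $(1,1)$, the empty matrix corresponding to the zero state.

From a nonzero state $(w,M)$ of type $(k,l)$ we form a triple $(v,w',M')$, with $0\neq v\in\mathbb N^k$, $w'\in\mathbb N^l$ and $M'\in\mathcal M(k+1,l)$, as follows.
\begin{itemize}
\item[(a)] If $w\ne0$, put $v=w$ and $w'=0$, and insert a zero row after row $k$ of $M$.
\item[(b)] If $w=0$, then $\nu\ge1$, and the first column of $M$ is a nonzero vector $v\in\mathbb N^k$ followed by zeros. Delete this column. Let $w'$ consist of the last $l$ entries of row $k+1$, and replace those entries by zeros.
\end{itemize}
Rule (a) produces, once each, the triples in which both $w'$ and row $k+1$ of $M'$ are zero. Rule (b) produces all other triples once each: we recover $M$ by putting $w'$ and $v$ back, and the only condition to be met is that row $k+1$ of $M$ be nonzero. So we have a bijection from nonzero states to triples.

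Now transpose $M'$ and reverse the order of its rows and of its columns, obtaining $M''$. This is a bijection from $\mathcal M(k+1,l)$ to $\mathcal M(l,k+1)$, so $(w',M'')$ is an arbitrary state of type $(l,k+1)$. We record $v$ and repeat with the new state. The size of the state falls at every step, and we stop at the zero state. The $h$th step starts from type $(d_h,d_{h+1})$, so the recorded vectors form a staircase. Undoing the steps from the zero state shows that every staircase occurs exactly once. Nonzero entries are only moved, never altered.
\end{proof}

For $1\le s\le n$, let $\mathcal C(n,s)$ be the set of integer vectors $c=(c_1,\dots,c_{n+1})$ with sum $-s$ such that, for some $r=r(c)$,
\begin{equation}
\label{codeineq}
-d_h\le c_h<0\quad(h\le r),\qquad c_h\ge0\quad(h>r).
\end{equation}
Necessarily $1\le r(c)\le n$.

\begin{lemma}
\label{code}
Let $n\ge1$. The procedures below are bijections from the Fishburn matrices of size $n$ to $\mathcal C(n,1)$, and from the primitive Fishburn matrices of size $n$ to $\mathcal C(n,n)$.
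\end{lemma}

\begin{proof}
Pass to the staircase $(v_1,\dots,v_r)$. Strip the leading zeros from each $v_h$, and let $-c_h$ be the length of what remains. Put $\ell=-(c_1+\dots+c_r)$, and regard $c_1,\dots,c_r$ as fixed.

For the first bijection, subtract $1$ from the first entry of each stripped vector and concatenate. The result is an arbitrary vector in $\mathbb N^\ell$ with sum $n-r$. Write it in the usual way as a word of $n-r$ stars and $\ell-1$ bars. The stars cut the bars into $n-r+1$ possibly empty runs, whose lengths we call $c_{r+1},\dots,c_{n+1}$. These are arbitrary nonnegative integers with sum $\ell-1$.

For the second, delete the first entry of each stripped vector and concatenate. The result is an arbitrary word of $n-r$ ones and $\ell-n$ zeros. Let $c_{r+1},\dots,c_{n+1}$ be the lengths of the runs into which the ones cut the zeros. These are arbitrary nonnegative integers with sum $\ell-n$.
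\end{proof}

We call the two vectors the \emph{code} and the \emph{primitive code} of the matrix.

The generating functions for codes will involve the Laurent polynomials
\begin{equation}
\label{Wdef}
W_r(X)=\prod_{h=1}^r\left(X^{-\epsilon_h}q^{-d_h}-1\right).
\end{equation}
After a change of variables, $X\sum_rW_r(X)$ is the rank generating function for strongly unimodal sequences \cite{BOPR}; it also gives the colored Jones polynomials of the trefoil (see \cite{HL}). The next lemma is a finite form, for this series, of a known difference equation which underlies Zagier's strange identity \cite{Z}; see also \cite{H}.

\begin{lemma}
\label{diffeq}
Put $u=1/q$, $H_k(X)=(1-X)\sum_{r=0}^{2k-1}W_r(X)$ and $V_k(X)=(X;u)_k(u/X;u)_k$. Then
$$
H_k(X)+q^2X^3H_k(qX)=(1-qX^2)(1-V_k(X)).
$$
\end{lemma}

\begin{proof}
Both sides are $0$ when $k=0$. Since
$$
W_{2k}(X)+W_{2k+1}(X)=X^{-1}u^{k+1}(Xu;u)_k(u/X;u)_k,
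$$
replacing $k$ by $k+1$ increases the left side by
\begin{align*}
&V_k(X)\left(X^{-1}u^{k+1}(1-Xu^k)-X^3u^{k-1}(1-u^{k+1}/X)\right)\\
&\qquad=(1-qX^2)V_k(X)\left(Xu^k+u^{k+1}/X-u^{2k+1}\right)\\
&\qquad=(1-qX^2)(V_k(X)-V_{k+1}(X)).\qedhere
\end{align*}
\end{proof}

For a rational function $f(q)$, let $\langle f\rangle$ be the constant term of its Laurent expansion at $0$ minus the constant term of its Laurent expansion at $\infty$. If $\beta$ is a Laurent polynomial, then
\begin{equation}
\label{bracket}
\langle\beta(q)\rangle=0,\qquad\left\langle\frac{\beta(q)}{1-q}\right\rangle=\beta(1).
\end{equation}

The following lemma takes the place of the dissection lemma \cite[Lemma 2.5]{AS}. Its second case is an exact counterpart of the divisibility by $p$ which Garvan \cite{G} found in the class $24i+1\equiv0\pmod p$. When a prime $p$ is given, we regard algebraic numbers as lying in $\overline{\mathbb Q}_p$.

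\begin{lemma}
\label{vanish}
Let $p\ge5$ be prime, let $P>1$ be a power of $p$, and let $x\ne1$ be a root of unity of $p$-power order. Let $Q$ and $R$ be polynomials with algebraic integer coefficients, the leading and constant coefficients of $Q$ being roots of unity. Suppose that $i$ is an integer such that either
\begin{itemize}
\item[(i)] $24i+1$ is not a square modulo $P$, or
\item[(ii)] $p$ divides $24i+1$ and $x^p=1$.
\end{itemize}
Then, as a $p$-adically convergent series,
$$
\sum_{r=0}^\infty\left\langle q^{-i}\,W_r(x)\,\frac{R(q^P)}{Q(q^P)}\right\rangle=0 .
$$
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the ring of integers in a finite extension of $\mathbb Q_p$ containing $x$ and the coefficients of $Q$ and $R$. Put
$$
A_0=\mathcal O[Y]/(Q(Y)),\qquad A=A_0[q]/(q^P-Y)=\bigoplus_{b\bmod P}q^bA_0 .
$$
Then $A=\mathcal O[q,q^{-1}]/(Q(q^P))$ is a free $\mathcal O$-module of finite rank. By (\ref{bracket}), the linear map $f\mapsto\langle q^{-i}fR(q^P)/Q(q^P)\rangle$ is well defined on $A$. It is continuous, and it kills $q^bA_0$ unless $b\equiv i\pmod P$. So it is enough to show that $\sum_rW_r(x)$ converges in $A$ and that its component in $q^iA_0$ is zero.

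As $\mathcal O$ is complete, $A_0$ is a finite product of local rings, each free over $\mathcal O$. Treating the factors separately, we may assume that $A_0$ is local. Then $A$ is local too, because $P$ is a power of the residue characteristic. Its maximal ideal $\mathfrak m$ defines the $p$-adic topology, and $x\equiv1\pmod{\mathfrak m}$.

Let $K_0$ be the order of $q$ in the finite field $A/\mathfrak m$. If $X\in xq^{\mathbb Z}$, then one of any $K_0$ consecutive elements $1-X^{-1}q^{-a}$ lies in $\mathfrak m$. Hence $W_k(X)$ and $V_k(X)$ tend to $0$ uniformly for such $X$. Thus $H(X)=(1-X)\sum_rW_r(X)$ converges uniformly, and Lemma \ref{diffeq} gives $H(X)=1-qX^2-q^2X^3H(qX)$. Iterating $K$ times, we get
\begin{equation}
\label{iterate}
H(x)=\theta_K+(-1)^Kx^{3K}q^{K(3K+1)/2}H(q^Kx),
\end{equation}
where, with $\chi(m)=\left(\frac{12}{m}\right)$,
$$
\theta_K=\sum_{0<m<6K}\chi(m)\,x^{(m-1)/2}q^{(m^2-1)/24}.
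$$

Take $K=K_0p^\mu$ and let $\mu\to\infty$. Then $q^K\to1$, so $H(q^Kx)\to H(x)$; and eventually $P\mid K$ and $x^K=1$. If $K_0$ is even, then also $q^{K/2}\to-1$. For either parity of $K_0$ it follows that
\begin{equation}
\label{minusone}
(-1)^Kq^{K(3K-m)/2}\to-1\quad\text{uniformly in odd }m.
\end{equation}
The case $m=-1$ and (\ref{iterate}) show that
$$
2(1-x)\sum_{r=0}^\infty W_r(x)=\lim\theta_K .
$$
Since $A$ is torsion free over $\mathcal O$, it remains to prove that the component $\theta_K'$ of $\theta_K$ in $q^iA_0$ tends to $0$. This component is the sum of the terms with $m^2\equiv24i+1\pmod P$.

In case (i) there are no such terms. In case (ii) all of them have $p\mid m$, and they are permuted by $m\mapsto6K-m$. This substitution leaves $x^{(m-1)/2}$ unchanged, multiplies $\chi(m)$ by $(-1)^K$, and multiplies the power of $q$ by $q^{K(3K-m)/2}$. Adding the two forms of the sum and using (\ref{minusone}), we find that $2\theta_K'\to0$.
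\end{proof}

The sets $T(2)$ and $T(3)$ are empty. For a prime $p\ge5$, an integer $i$ is congruent modulo $p$ to a pentagonal number exactly when $24i+1$ is a square modulo $p$, possibly zero. Let $t(p)$ be the largest $t\ge0$ such that
\begin{equation}
\label{tdef}
\left(\frac{1-24j}{p}\right)\ne1\qquad\text{for }1\le j\le t .
\end{equation}
In this notation Straub's theorem \cite[Theorem 1.2]{St}, which includes (\ref{AScong})--(\ref{ex23}), says that $p^\lambda\mid\xi(n)$ whenever $n\equiv-j\pmod{p^\lambda}$ with $1\le j\le t(p)$. For example, $t(5)=2$, $t(7)=1$, $t(11)=3$ and $t(23)=5$.

\begin{lemma}
\label{tlemma}
Let $p\ge5$ be prime. If $p\ne23$, then the symbol in (\ref{tdef}) is $-1$ for $1\le j\le t(p)$, so that $T(p)=\{p-j:1\le j\le t(p)\}$. In all cases $t(p)\le(p+1)/3$.
\end{lemma}

\begin{proof}
Suppose that $p\mid24j-1$ with $1\le j\le t(p)$. The symbols at $j-1,\dots,1$ show that $24,48,\dots,24(j-1)$ are nonresidues. As $24\cdot48\cdot72=288^2$, we have $j\le3$. If $j$ is $2$ or $3$, then $p$ is $47$ or $71$, and $24$ is a residue modulo both. Hence $j=1$ and $p=23$.

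The inequality holds for $p=23$. Otherwise, let $a<p\le a'$ be consecutive pentagonal numbers, so that $t(p)\le p-1-a$. Either $a=k(3k-1)/2$ and $a'=a+k$, or $a=k(3k+1)/2$ and $a'=a+2k+1$. Accordingly $3a+4-2a'$ is $(3k^2-5k+8)/2$ or $(k-1)(3k-4)/2$, and neither is negative. So $a\ge(2p-4)/3$, as required.
\end{proof}

\section{The Main Theorem}
\label{main}

Fix a prime $p\ge5$ and a modulus $L=p^\lambda$ with $\lambda\ge1$. For $d\in\mathbb Z/L\mathbb Z$ put
$$
d^*=d^{-1}\ \text{ if }p\nmid d,\qquad d^*=d\ \text{ if }p\mid d .
$$
The map $d\mapsto d^*$ permutes $\mathbb Z/L\mathbb Z$, and $(-d)^*=-d^*$. For $h\ge1$ and an integer $m=ad_h+b$ with $0\le b<d_h$, let
$$
\phi_h(m)=a+d_h^*\,b\in\mathbb Z/L\mathbb Z .
$$
When $p\nmid d_h$, this is simply $m/d_h$ modulo $L$. Finally choose $\eta=\pm1$ so that $6\mid L+\eta$, and put $g=2(L+\eta)/3-1$. For $n\ge g$, the \emph{crank} modulo $L$ of $c\in\mathcal C(n,s)$ is
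\begin{equation}
\label{crank}
\kappa(c)=\sum_{h=1}^n\epsilon_h\phi_h(c_h)+
\begin{cases}
0&\text{if }c_n\ge0,\\
\epsilon_n+(-1)^{c_g}\eta&\text{if }c_n<0.
\end{cases}
\end{equation}

For example, let $L=5$ and $n=3$. Then $\eta=1$ and $g=3$, and the sum in (\ref{crank}) is $c_1-c_2+3c_3$. The five matrices receive five different cranks:
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
\text{matrix}&\text{staircase}&\text{code}&\text{crank}\\ \hline
\left(\begin{smallmatrix}2&0\\0&1\end{smallmatrix}\right)&(2),(1)&(-1,-1,0,1)&0\\
I_3&(1),(1),(1,0)&(-1,-1,-2,3)&1\\
\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)&(1),(1),(0,1)&(-1,-1,-1,2)&2\\
\left(\begin{smallmatrix}1&0\\0&2\end{smallmatrix}\right)&(1),(2)&(-1,-1,1,0)&3\\
(3)&(3)&(-1,0,0,0)&4
\end{array}
$$

\begin{theorem}
\label{mainthm}
Let $p\ge5$ be prime and $L=p^\lambda$, where $\lambda\ge1$ is arbitrary if $p\ne23$ and $\lambda=1$ if $p=23$.
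\begin{itemize}
\item[(a)] If $n\ge0$ and $n\equiv-j\pmod L$ with $1\le j\le t(p)$, then each residue modulo $L$ is the crank of the code of exactly $\xi(n)/L$ Fishburn matrices of size $n$.
\item[(b)] If $n\equiv4\pmod5$, then the crank modulo $5$ of the primitive code divides the primitive Fishburn matrices of size $n$ into five classes of equal size.
\end{itemize}
\end{theorem}

\begin{remark}
By Lemma \ref{tlemma}, the case $\lambda=1$ refines every congruence in (\ref{AScong}). The case $L=5$ answers Garvan's question. None of the known congruences is used in the proof.
\end{remark}

\begin{proof}
Put $s=1$ in part (a), and $s=n$, $j=1$, $L=5$ in part (b). By Lemma \ref{tlemma}, $n\ge L-j\ge(2L-1)/3\ge g$, so the crank is defined. Let $x\ne1$ be an $L$th root of unity, of order $e$ say. By Lemma \ref{code} and finite Fourier inversion, it suffices to prove that
\begin{equation}
\label{goal}
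\sum_{c\in\mathcal C(n,s)}x^{\kappa(c)}=0 .
\end{equation}

We first express this sum in terms of the $W_r(x)$. Put $y_h=x^{\epsilon_h}q^{d_h}$ and $w_h=(\epsilon_hd_h)^*$. The definition of $\phi_h$ gives
\begin{align}
E_h(q):=\sum_{m\ge0}x^{\epsilon_h\phi_h(m)}q^m&=\frac1{1-x^{w_h}q}\cdot\frac{1-x^{w_hd_h}q^{d_h}}{1-y_h},\label{Eh}\\
\sum_{-d_h\le m<0}x^{\epsilon_h\phi_h(m)}q^m&=(y_h^{-1}-1)E_h(q).\label{Eneg}
\end{align}
Let
$$
\Phi(q)=\frac{q^s}{1-q}\prod_{h=1}^nE_h(q),
$$
and let $\kappa_0(c)$ denote the sum over $h$ in (\ref{crank}). For $0\le r\le n$, the expansion of $W_r(x)\Phi$ at $0$ is the sum of $x^{\kappa_0(c)}q^{s+c_1+\dots+c_{n+1}}$ over all $c\in\mathbb Z^{n+1}$ satisfying (\ref{codeineq}). At $\infty$ we have $W_r(x)\Phi=O(q^{s-n-1})$, so the constant term there is zero. Therefore
\begin{equation}
\label{eachr}
\sum_{\substack{c\in\mathcal C(n,s)\\ r(c)=r}}x^{\kappa_0(c)}=\langle W_r(x)\Phi\rangle\qquad(0\le r\le n).
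\end{equation}

If $r(c)<n$, then $\kappa(c)=\kappa_0(c)$. If $r(c)=n$, then $c_1,\dots,c_n$ range independently over their intervals $[-d_h,-1]$, since $s\le n$ makes $c_{n+1}\ge0$ automatic. Now $\epsilon_g=1$, the number $d_g=(L+\eta)/3$ is even, and $d_g^*=3\eta$. So we may pair each even value $m$ of $c_g$ with $m+1$, holding the rest of $c_1,\dots,c_n$ fixed. Apart from a common factor, such a pair contributes $1+x^{3\eta}$ to the sum of $x^{\kappa_0}$, and $x^{\epsilon_n}(x^{\eta}+x^{2\eta})$ to the sum of $x^\kappa$. It follows that
\begin{equation}
\label{top}
\sum_{\substack{c\in\mathcal C(n,s)\\ r(c)=n}}x^{\kappa(c)}=\frac{x^{\epsilon_n}}{x-1+x^{-1}}\,\langle W_n(x)\Phi\rangle .
\end{equation}
On the other hand, $(1-q)W_n(x)\Phi$ is a Laurent polynomial by (\ref{Eneg}). So (\ref{bracket}) gives
$$
\langle W_r(x)\Phi\rangle=\langle W_n(x)\Phi\rangle\prod_{h=n+1}^r(x^{-\epsilon_h}-1)\qquad(r\ge n).
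$$
Since $|x-1|_p<1$, we may sum $p$-adically, taking the terms two at a time:
$$
\sum_{r=n}^\infty\prod_{h=n+1}^r(x^{-\epsilon_h}-1)
=x^{\epsilon_n}\sum_{k=0}^\infty(2-x-x^{-1})^k=\frac{x^{\epsilon_n}}{x-1+x^{-1}} .
$$
This is the factor in (\ref{top}). Combining (\ref{eachr}) and (\ref{top}), we arrive at
\begin{equation}
\label{total}
\sum_{c\in\mathcal C(n,s)}x^{\kappa(c)}=\sum_{r=0}^\infty\langle W_r(x)\Phi\rangle .
\end{equation}

Next we determine the shape of $\Phi$. The last fraction in (\ref{Eh}) equals $1$ if $p\nmid d_h$, and is a function of $q^p$ if $p\mid d_h$. The numbers $\epsilon_hd_h$ with $0\le h<n+j$ form a set of $n+j$ consecutive integers, and $L\mid n+j$. Hence $w_0=0,w_1,\dots,w_{n+j-1}$ take every value modulo $L$ equally often, and
$$
\prod_{h=0}^{n+j-1}(1-x^{w_h}q)=(1-q^e)^{(n+j)/e}.
$$
Consequently
\begin{equation}
\label{shape}
\Phi(q)=\frac{q^s\prod_{h=n+1}^{n+j-1}(1-x^{w_h}q)}{(1-q^e)^{(n+j)/e}}
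\prod_{\substack{1\le h\le n\\ p\mid d_h}}\frac{1-x^{w_hd_h}q^{d_h}}{1-x^{\epsilon_h}q^{d_h}} .
\end{equation}
As $p\mid e$, this is a linear combination of functions $q^{-i}R(q^p)/Q(q^p)$ with $s\le-i\le s+j-1$, where $Q$ and $R$ are as in Lemma \ref{vanish}.

We apply that lemma with $P=p$. In part (a) we have $1\le-i\le t(p)$. If $p\ne23$, then condition (i) holds by Lemma \ref{tlemma}. If $p=23$, then $x^{23}=1$, so (i) or (ii) holds by (\ref{tdef}). In part (b) we have $i=-n\equiv1\pmod5$, and (ii) holds. Thus the right side of (\ref{total}) is always $0$, which proves (\ref{goal}).
\end{proof}

\begin{remark}
If $j\ge2$ or $n$ is odd, the theorem also holds for the simpler statistic $\sum_{h=1}^{n+1}\epsilon_h\phi_h(c_h)$, which has no correction term. To see this, replace $1/(1-q)$ by $E_{n+1}(q)$ in $\Phi$. Then $W_r(x)\Phi$ is a Laurent polynomial for $r>n$, so (\ref{total}) follows at once from the analogue of (\ref{eachr}). For $j\ge2$, formula (\ref{shape}) holds with $1-x^{w_{n+1}}q$ replaced by $1-q$ and the last product extended to $h\le n+1$. For $j=1$ and odd $n$ we have $2L\mid n+1$, so $w_1,\dots,w_{n+1}$ already take every value equally often, and only the second change is needed. The proof ends as before.
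\end{remark}

\section{An Infinite Set of Refined Congruences}
\label{refined}

The crank (\ref{crank}) depends on $L$. For matrices of odd size we now define two integer statistics which do not, and which lead to congruences finer than (\ref{AScong}).

For a permutation $\sigma\in S_N$, let $\des\sigma$, $\maj\sigma$ and $\inv\sigma$ be the number of descents, the sum of the descent positions, and the number of inversions. Build $\sigma$ by inserting the letters $1,2,\dots,N$ in turn. It is classical \cite{C} that the $i$ ways of inserting the letter $i$ raise $\maj$ by $0,1,\dots,i-1$ in some order. So the list of increments is a bijection from $S_N$ to $\prod_{i=1}^N\{0,\dots,i-1\}$, and the increments sum to $\maj\sigma$.

Let $c$ be the code of a Fishburn matrix of size $2N-1$, and write $c_h=a_hd_h+b_h$ with $0\le b_h<d_h$. Let $\sigma,\tau\in S_N$ have the increments $(b_1,b_3,\dots,b_{2N-1})$ and $(b_2,b_4,\dots,b_{2N})$, respectively. Put
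$$
\rho(c)=\sum_{h=1}^{2N}\epsilon_ha_h+\des\sigma-\des\tau,\qquad\iota(c)=\inv\sigma+\inv\tau ,
$$
and let $\xi(2N-1,k)$ be the number of these matrices with $\rho=k$.

\begin{theorem}
\label{secondthm}
Let $L$ be a divisor of $N$, each prime factor of which is $23$ or a quadratic nonresidue modulo $23$.
\begin{itemize}
\item[(a)] The statistic $\rho+\iota$ is equidistributed modulo $L$ on the Fishburn matrices of size $2N-1$.
\item[(b)] If $23\nmid L$, then for every integer $k$ the statistic $\iota$ is equidistributed modulo $L$ on those with $\rho=k$. In particular,
$$
\xi(2N-1,k)\equiv0\pmod L .
$$
\end{itemize}
\end{theorem}

\begin{remark}
By quadratic reciprocity, $\left(\frac{-23}{p}\right)=\left(\frac{p}{23}\right)$ for odd primes $p$. So, as in \cite[Section 4]{AS}, the primes allowed in (b) are exactly those for which $T(p)$ is nonempty. For example, $\xi(10n+9,k)\equiv0\pmod5$ and $\xi(14n+13,k)\equiv0\pmod7$ for all $n$ and $k$. Part (a) accounts for $\xi(2\cdot23^\lambda n-1)\equiv0\pmod{23^\lambda}$.
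\end{remark}

\begin{proof}
Let $G(x,z)$ be the Laurent polynomial $\sum x^{\rho(c)}z^{\iota(c)}$, summed over $c\in\mathcal C(2N-1,1)$, and put
$$
\Psi(x)=\frac{1}{(xq;q)_N}\sum_{\sigma\in S_N}x^{\des\sigma}q^{\maj\sigma}z^{\inv\sigma}.
$$
Condition (\ref{codeineq}) says that $a_h=-1$ for $h\le r$ and $a_h\ge0$ for $h>r$; it does not restrict the $b_h$. With $y_h=x^{\epsilon_h}q^{d_h}$, the sum over $a_h$ gives $(y_h^{-1}-1)/(1-y_h)$ in the first case and $1/(1-y_h)$ in the second. Also $\Psi(x)=O(q^{-N})$ at $\infty$. Exactly as in (\ref{eachr}), we obtain
\begin{equation}
\label{Gformula}
G(x,z)=\sum_{r=0}^\infty\left\langle q\,W_r(x)\Psi(x)\Psi(x^{-1})\right\rangle ,
\end{equation}
the terms with $r\ge2N$ being zero by (\ref{bracket}).

For $J\subseteq\{1,\dots,N-1\}$, the sum of $z^{\inv\sigma}$ over the permutations whose descents all lie in $J$ is the $z$-multinomial coefficient $\alpha_J(z)$ of the composition of $N$ with partial sums $J$; see \cite[Section 2.2]{EC}. Hence
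$$
\Psi(x)=\frac1{1-xq^N}\sum_J\alpha_J(z)\prod_{i\in J}\frac{xq^i}{1-xq^i}.
$$
Let $z$ be a root of unity of order $e>1$, where $e\mid L$. For each $i\in J$ the polynomial $\alpha_J$ is divisible by the Gaussian binomial coefficient $\gauss{N}{i}$. This vanishes at $z$ when $e\nmid i$, because $(1-z^i)\gauss Ni=(1-z^N)\gauss{N-1}{i-1}$. So only sets $J$ of multiples of $e$ contribute. Thus $\Psi(x)\Psi(x^{-1})$ is a polynomial in $q^e$ divided by
$$
(xq^e;q^e)_{N/e}\,(x^{-1}q^e;q^e)_{N/e}.
$$

If $e\ne23$, then $e$ has a divisor $P$ which is either $23^2$ or a prime other than $23$. In both cases $P$ is a power of a prime $p\ge5$, and $-23$ is not a square modulo $P$. By (\ref{Gformula}) and Lemma \ref{vanish}(i) with $i=-1$, we have $G(x,z)=0$ for every root of unity $x\ne1$ of $p$-power order. There are infinitely many of these, so $G(x,z)=0$ identically in $x$. This proves (b).

If $e=23$, then Lemma \ref{vanish}(ii) with $P=23$ and $x=z$ gives $G(z,z)=0$. Hence $G(z,z)=0$ for every $L$th root of unity $z\ne1$, which proves (a).
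\end{proof}

\section{Conclusion}

We leave three questions open.

\begin{itemize}
\item Among Straub's congruences for $\xi(n)$, the only ones for which we have no crank are $\xi(23^\lambda m-j)\equiv0\pmod{23^\lambda}$ with $\lambda\ge2$, where either $2\le j\le5$, or $j=1$ and $m$ is odd. The obstacle is the hypothesis $x^p=1$ in Lemma \ref{vanish}(ii). Is there a crank for these?

\item Is there one natural statistic, independent of the modulus, which serves in all the progressions of Theorem \ref{mainthm}?

\item Our cranks are explicit, but their equidistribution is proved with generating functions. Is there a direct bijection between the crank classes?
\end{itemize}

\end{document}
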